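# Improved Rao and Fisher-type bounds for arrays and designs of odd strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd strength, the classical lower bounds on the size of an orthogonal array and of a $t$-design are those of Rao and of Ray-Chaudhuri and Wilson. We show that neither is asymptotically attained unless the array has two levels or the blocks contain about half of the points. For every fixed odd strength, the first bound can be multiplied by $2(s-1)/s-o(1)$ when the number $s$ of levels is fixed. The second can be multiplied by $2(1-k/v)-o(1)$ when the block density $k/v\le 1/2$ stays away from zero. For strength three we give an explicit inequality valid for all parameters. It shows that, for large $s$, Rao's bound can be approached only with at most $(1+o(1))s^2$ factors, and this threshold is sharp. All the bounds count distinct runs or blocks and allow arbitrary positive weights.

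## 1. Introduction

An experimenter who cannot afford every treatment combination looks for a small set of combinations that behaves like the full set in all margins of low order. Orthogonal arrays meet this need in factorial experiments, and $t$-designs meet it in experiments conducted in blocks. The same objects serve as small sample spaces in derandomization and as rules for numerical integration. In each application the cost is the number of runs or blocks, so one wants to know how small that number can be.

Two general answers have long been available for odd strength $t=2u+1$. Rao (1947) showed that an orthogonal array with $N$ runs, $m$ factors and $s$ levels satisfies
$$N\ \ge\ s\sum_{l=0}^{u}\binom{m-1}{l}(s-1)^l. \tag{1}$$
Ray-Chaudhuri and Wilson (1975) generalized Fisher's inequality to designs of even strength. Applied to the blocks through one point, their theorem shows that a $t$-design with $b$ blocks of size $k\le v-u$ on $v$ points satisfies
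$$b\ \ge\ \frac vk\binom{v-1}{u}. \tag{2}$$
Hedayat, Sloane and Stufken [(1999), Research Problem 2.33] asked how far Rao's bounds are from the truth when $s$ and $t$ are fixed and $m$ is large. The question is raised again by Harvey and Sahami (2024) and by Koepernik, Coxon and Foster (2026), and it applies equally to (2).

Cases of equality are well understood for small $t$. Cameron (1973) determined the possible parameters of the 3-designs attaining (2), and Noda (1986) did the same for arrays of strength three and five attaining (1). These results do not exclude near equality. For fixed $s$, the refinements of Bose and Bush (1952) change only lower-order terms, while the linear program of Delsarte (1973) is mostly used numerically. In the other direction, Kuperberg, Lovett and Peled (2017) match the bounds up to a constant factor in the exponent. Much more is known for *linear* arrays of strength three with $s\ge3$, where bounds for caps force $N/m\to\infty$ [Meshulam (1995), Bierbrauer and Edel (2002), Ellenberg and Gijswijt (2017)]. Those proofs depend on the group structure. We know of no earlier improvement of the leading constant in (1) or (2) for unrestricted arrays and designs.

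This article gives such an improvement for every odd strength. In particular, it decides whether Rao's bound for strength three is asymptotically attained for a given $s$: this happens if and only if $s=2$.

The proof combines two observations. An odd moment equation forces each block to have neighbours that meet it unusually little. Fisher's inequality, written in matrix form and summed over all derived designs, limits how many such neighbours there can be. Each observation has precedents. Cameron and Noda examined the blocks disjoint from a given block. Boyvalenkov, Danev and Nikova (1999) and Butler (2007) used odd moments to find nearly opposite points in spherical designs and two-level arrays. Our inequality involves triples of blocks, as do the semidefinite bounds of Schrijver (2005).

Section 2 sets up a common notation for arrays and designs. Section 3 treats strength three, and Section 4 treats all odd strengths. Section 5 states what remains open. The longer proofs are collected in the Appendix.

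## 2. Notation and background

We consider two kinds of ambient family $\Omega$.

* In the *design case*, $\Omega$ consists of all $k$-subsets of a set of $v$ points. Replacing blocks by their complements if necessary, we assume $v\ge2k$.
* In the *array case*, there are $m$ factors with $s\ge2$ levels each. A point is a pair consisting of a factor and one of its levels, and $\Omega$ consists of the $s^m$ sets containing one point of each factor. Here $v=ms$ and $k=m$.

We assume $k\ge3$ throughout.

**Definition 1.** A *weighted design of strength $t$* is a set of $n$ distinct members of $\Omega$, called blocks, with positive weights $\omega_x$ summing to one. For every set $T$ of at most $t$ points, the total weight of the blocks containing $T$ must equal the proportion of members of $\Omega$ containing $T$.

A $t$-design or an $\operatorname{OA}(N,m,s,t)$ becomes a weighted design when each distinct block or run is weighted by its relative frequency. Thus a lower bound on $n$ is also a lower bound on $b$ or $N$. In the array case, a weighted design is the same as a distribution of $m$ variables that are uniform and $t$-wise independent, and $n$ is the size of its support.

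Put $\sigma=(v-k)/k\ge1$, so that $\sigma=s-1$ for arrays. Define
$$d=v-1,\quad \tau=\frac{\sigma-1}{v-2}\quad\text{for designs},\qquad\qquad d=m\sigma,\quad \tau=\frac{\sigma-1}{d}\quad\text{for arrays}.$$
In both cases $0\le\tau<1$. For bounded $\sigma$ and $d\to\infty$, the right-hand sides of (1) and (2) are both asymptotic to
$$(\sigma+1)\,d^u/u!. \tag{3}$$

For blocks $x$ and $y$, let $i(x,y)=|x\cap y|$. With $\mu=k^2/v$, set
$$A(x,y)=\frac{i(x,y)-\mu}{k-\mu},\qquad\text{so that}\qquad i(x,y)=\frac{k\{1+\sigma A(x,y)\}}{1+\sigma}. \tag{4}$$
Then $A(x,x)=1$ and $-1/\sigma\le A(x,y)\le1$. The matrix $A$ is the Gram matrix of the centred and normalized incidence vectors of the blocks. Applying the Cauchy–Schwarz inequality to their $l$th tensor powers gives, for every block $x$, every real vector $w$ and every $l\ge1$,
$$\sum_{y,z}w_yw_zA(y,z)^l\ \ge\ \Big(\sum_y w_yA(x,y)^l\Big)^2. \tag{5}$$

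Let $X$ be the size of the intersection of a fixed member of $\Omega$ with a uniformly random one. It is hypergeometric for designs and binomial for arrays, with mean $\mu$ and variance $(k-\mu)^2/d$. The next lemma restates the coincidence equations of Bose and Bush (1952) and their analogue for designs.

**Lemma 1.** *In a weighted design of strength $t$, every block $x$ and every polynomial $q$ of degree at most $t$ satisfy $\sum_y\omega_y\,q(i(x,y))=\mathrm E\,q(X)$. In particular, if $t\ge3$, then*
$$\sum_y\omega_yA(x,y)^2=\frac1d,\qquad \sum_y\omega_yA(x,y)^3\le\frac\tau d. \tag{6}$$

Indeed, $\binom{i(x,y)}{l}$ counts the $l$-subsets of $x$ contained in $y$, so the first assertion follows from Definition 1. The formulas for the third central moment of $X$ show that the second sum in (6) equals $\tau/d$ for arrays and $\tau(\sigma-1)/(\sigma d)$ for designs.

As an example, take the 3-$(22,6,1)$ design, which has $77$ blocks and attains (2). Here $\sigma=8/3$, $d=21$ and $\tau=1/12$. Each block is disjoint from $16$ blocks, for which $A=-3/8$. It meets the other $60$ blocks in two points, and for these $A=1/12$. The disjoint blocks offset most of the contribution $A(x,x)^3=1$ to the third moment.

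**Definition 2.** The *derived design* at a point $p$ consists of the blocks through $p$, with $p$ removed and the weights multiplied by $1+\sigma$.

The derived design has strength $t-1$ in the family $\Omega'$, whose parameters are $(v-1,k-1)$ for designs and $(m-1,s)$ for arrays. Let $X'$ be the analogue of $X$ for $\Omega'$. Let $\pi_0,\ldots,\pi_u$ be its orthonormal polynomials, which exist when $X'$ takes more than $u$ values, and put
$$\Phi(j)=\sum_{l=0}^u\pi_l(k-1)\,\pi_l(j).$$
The following lemma collects the information in all the derived designs at once.

**Lemma 2.** *In a weighted design of strength $2u+1$, every real vector $w$ satisfies*
$$\sum_{y,z}w_yw_z\{1+\sigma A(y,z)\}\,\Phi(i(y,z)-1)\ \le\ \sum_y\frac{w_y^2}{\omega_y}. \tag{7}$$
*For $u=1$, it follows that*
$$\sum_{y,z}w_yw_z\{1+\sigma A(y,z)\}\{A(y,z)-\tau\}\ \le\ \frac1d\sum_y\frac{w_y^2}{\omega_y}. \tag{8}$$

If $w$ is supported on a single block, (7) bounds the weight of that block, and summing over the blocks recovers (1) and (2). Our improvement comes from a different choice of $w$.

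## 3. Strength three

Fix a block $x$. By (6), the term $y=x$ in the third moment must be offset by blocks $y$ with $A(x,y)<0$. We apply (8) to a vector supported on those blocks. By (5), they are positively correlated with one another on average.

This gives one inequality for each $x$. Since the weights need not be equal, the inequalities are combined by the following averaging lemma.

**Lemma 3.** *Let $\omega$ be a probability vector, let $G$ be a symmetric matrix with nonnegative entries, and put $\alpha_x=\sum_y\omega_yG(x,y)$. Let $0<\beta_x\le1$ and $\varepsilon,\eta\ge0$. Suppose that, for every $x$,*

(i) $\alpha_x\ge\beta_x-\varepsilon$;

(ii) $\sum_y\omega_yG(x,y)(1-\beta_y)\ge\alpha_x^2-\eta$.

*Then*
$$\sum_x\frac{\omega_x}{\beta_x}\ \ge\ \max\Big\{2-4\eta-8\varepsilon,\ \ 1+\frac{1-\eta-2\varepsilon}{3}\Big\}.$$

In our applications $\beta_x$ is proportional to $\omega_x$, so the left-hand side is proportional to $n$. For strength three, the outcome is as follows.

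**Proposition 1.** *Every weighted design of strength three satisfies*
$$n\ \ge\ \sigma d\,(1-\tau)^2\max\Big\{2-4\tau\sigma^2-8\tau\sigma,\ \ 1+\frac{1-\tau\sigma^2-2\tau\sigma}{3}\Big\}.$$

The first term in the maximum leads to our main result for this strength.

**Theorem 1.** *The number $n$ of distinct runs in an $\operatorname{OA}(N,m,s,3)$ satisfies*
$$n\ \ge\ 2(s-1)^2m-4s^2(s-1)(s-2).$$
*The number $n$ of distinct blocks in a 3-design with $v\ge2k$ and $\sigma=(v-k)/k$ satisfies*
$$n\ \ge\ 2\sigma(v-1)-5\sigma(\sigma+1)^2(\sigma-1).$$
*Both inequalities hold for weighted designs.*

To see this, write $c=2-4\tau\sigma^2-8\tau\sigma$. If $c\ge0$, then $(1-\tau)^2c\ge c-4\tau=2-4\tau(1+\sigma)^2$. Hence
$$n\ge2\sigma d-4\sigma(1+\sigma)^2\tau d,$$
and this is trivially true if $c<0$. For arrays we have $\tau d=\sigma-1$. For designs we have $\tau d\le\frac54(\sigma-1)$, because $v\ge6$. Theorem 1 follows.

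The table compares Theorem 1 with the classical bounds.

| Case | Bound (1) or (2) | Theorem 1 |
|---|---|---|
| $s=2$ | $2m$ | $2m$ |
| $s=3$ | $6m-3$ | $8m-72$ |
| $s=4$ | $12m-8$ | $18m-384$ |
| $k=v/2$ | $2(v-1)$ | $2(v-1)$ |
| $k=v/3$ | $3(v-1)$ | $4(v-1)-90$ |
| $k=v/4$ | $4(v-1)$ | $6(v-1)-480$ |

The bounds for $s=2$ and $k=v/2$ are attained infinitely often, by foldovers of Hadamard matrices and by Hadamard 3-designs. For every fixed $\sigma>1$, the ratio of the new bound to the old tends to $2\sigma/(\sigma+1)>1$. Thus, for strength three and fixed $\sigma$, the classical bound is asymptotically attained exactly when $\sigma=1$.

Proposition 1 also applies when $\sigma$ grows. In the range covered by the next theorem, the classical bounds are asymptotic to $\sigma d$. The relevant ratio $d/\sigma^3$ is asymptotic to $m/s^2$ for arrays and to $k^3/v^2$ for designs.

**Theorem 2.** *Consider a sequence of weighted designs of strength three with $\sigma\to\infty$.*

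(i) *If $d/\sigma^3\to\infty$, then $n\ge(2-o(1))\,\sigma d$.*

(ii) *If $\liminf d/\sigma^3\ge\kappa>1$, then $\liminf n/(\sigma d)\ge1+(1-1/\kappa)/3>1$.*

In both cases $\tau\sigma^2=(1+o(1))\sigma^3/d$, while $\tau\sigma$ and $\tau$ tend to zero. The two assertions therefore follow from the two terms in Proposition 1.

The threshold in (ii) is sharp for arrays. For every prime power $s$, an ovoid gives an $\operatorname{OA}(s^4,s^2+1,s,3)$ [Hedayat, Sloane and Stufken (1999), Section 5.9]. For these arrays, both $d/\sigma^3$ and $n/(\sigma d)$ tend to one. Rao's bound is thus asymptotically attained at $m\sim s^2$, and by Theorem 2 it is not asymptotically attained once $m\ge(1+\delta)s^2$ for a fixed $\delta>0$.

For designs the threshold is $k\sim v^{2/3}$. This is the position of the family $v=(\lambda+1)(\lambda^2+5\lambda+5)$, $k=(\lambda+1)(\lambda+2)$ in the theorem of Cameron (1973). Theorem 2 may therefore be read as a version of his result for designs that only approach the bound (2).

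## 4. Higher odd strength

The same constant appears at every odd strength.

**Theorem 3.** *Fix $u\ge1$. In any sequence of weighted designs of strength $2u+1$ with $\sigma$ bounded and $d\to\infty$,*
$$n\ \ge\ (2-o(1))\,\sigma\,\frac{d^u}{u!}.$$

Comparison with (3) gives the factors announced in the abstract. For fixed $s$, an $\operatorname{OA}(N,m,s,2u+1)$ has at least
$$(2-o(1))\,(s-1)^{u+1}\binom mu$$
distinct runs. If $k/v\to\rho\in(0,1/2]$, a $(2u+1)$-design has at least
$$(2-o(1))\,\frac{1-\rho}{\rho}\binom vu$$
distinct blocks.

The proof follows that of Proposition 1, with $\Phi$ replaced by its leading term. When $u$ is even, the entrywise inequality used for strength three is no longer available. We replace it by (5) in degree $u-1$ together with Jensen's inequality.

## 5. Discussion and future work

We have shown that, for odd strength, the leading constants in (1) and (2) are too small whenever $\sigma>1$ is fixed. Divisibility conditions sometimes give a larger bound on the total number of blocks of a particular design. They do not bound the number of distinct blocks, and for arrays they require only that $s^t$ divide $N$.

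Our results do not determine the true minimum size, so they answer Research Problem 2.33 only in part. The constant $2$ is best possible for $t=3$ and $\sigma=1$, and we do not claim that it is best possible in any other case. In particular, we do not decide whether $n/m\to\infty$ for all arrays of strength three with $s\ge3$, as it does for linear arrays.

Two extensions seem natural. One is a version of Theorem 3 in which $\sigma$ grows, with a threshold like that of Theorem 2. The other is an improvement for even strength. The latter needs a new ingredient, since our argument starts from the near vanishing of the moment of order $2u+1$.

## Appendix

**Proof of Lemma 2.** Let $U_r$ be the space of functions on $\Omega'$ spanned by the indicators of containing a given set of at most $r$ points. Let $e_1,e_2,\ldots$ be an orthonormal basis of $U_u$ for the uniform distribution on $\Omega'$. We first recall why
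$$\sum_le_l(y)e_l(z)=\Phi(|y\cap z|), \tag{9}$$
which is standard [Delsarte (1973)].

The left-hand side is invariant under the symmetry group of $\Omega'$. As a function of $z$, it lies in $U_u$ and is fixed by the stabilizer of $y$. Averaging the indicator of $T\subseteq z$ over this stabilizer gives a polynomial in $|y\cap z|$ of degree at most $|T|$. Hence the left-hand side is a polynomial $\Psi(|y\cap z|)$ of degree at most $u$. For any polynomial $q$ of degree at most $u$, the function $z\mapsto q(|y\cap z|)$ lies in $U_u$, so $\mathrm E\,\Psi(X')q(X')=q(k-1)$. Expanding $\Psi$ in the $\pi_l$ gives $\Psi=\Phi$.

Now fix a point $p$. Each product $e_le_{l'}$ lies in $U_{2u}$, and the derived design at $p$ has strength $2u$. The $e_l$ are therefore also orthonormal for the weights $(1+\sigma)\omega_y$ on the blocks through $p$. By (9) and Bessel's inequality,
$$\sum_{y,z\ni p}w_yw_z\,\Phi(i(y,z)-1)=\sum_l\Big(\sum_{y\ni p}w_y\,e_l(y\setminus\{p\})\Big)^2\le\frac1{1+\sigma}\sum_{y\ni p}\frac{w_y^2}{\omega_y}.$$
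Sum over $p$. The pair $(y,z)$ is counted $i(y,z)$ times on the left, and each block is counted $k$ times on the right. Using (4), we obtain (7).

For $u=1$, we have $\Phi(j)=1+(k-1-\mu')(j-\mu')/\operatorname{var}X'$, where $\mu'=\mathrm EX'$. For arrays this gives
$$\Phi(i-1)=si-m-s+2=d\,(A-\tau).$$
For designs it gives
$$\Phi(i-1)=\frac{(v-1)(v-2)}{(k-1)(v-k)}\Big\{i-1-\frac{(k-1)(k-2)}{v-2}\Big\}=\frac{k(v-2)}{v(k-1)}\,d\,(A-\tau).$$
Since $v\ge2k$, we have $k(v-2)\ge v(k-1)$. Thus (8) follows from (7) in both cases. $\square$

**Proof of Lemma 3.** Multiply (ii) by $\omega_x$ and sum over $x$. Since $G$ is symmetric, the left-hand side becomes $\sum_y\omega_y\alpha_y(1-\beta_y)$. Hence
$$\sum_x\omega_x\,\alpha_x(1-\beta_x-\alpha_x)\ge-\eta.$$
Put $\alpha_x^*=\max(\alpha_x,\beta_x)$ and $\varphi_x=\alpha^*_x(1-\beta_x-\alpha_x^*)$. For $r\le\beta\le1$, the derivative of $r(1-\beta-r)$ with respect to $r$ is at least $-2$. By (i), replacing $\alpha_x$ by $\alpha_x^*$ therefore lowers each term by at most $2\varepsilon$, and
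$$\sum_x\omega_x\varphi_x\ge-\eta-2\varepsilon. \tag{10}$$
It suffices to prove that, for every $x$,
$$\frac1{\beta_x}\ge2+4\varphi_x\qquad\text{and}\qquad\frac1{\beta_x}\ge1+\frac{1+\varphi_x}3, \tag{11}$$
because averaging (11) and using (10) gives the lemma.

Write $\beta=\beta_x$. If $\beta<1/3$, then (11) follows from $\varphi_x\le1/4$. If $\beta\ge1/3$, then $r(1-\beta-r)$ decreases for $r\ge\beta$, so $\varphi_x\le\beta(1-2\beta)$. In this case (11) follows from
$$\frac1\beta-2-4\beta(1-2\beta)=\frac{(1-2\beta)^2(1+2\beta)}{\beta}\ge0$$
and
$$\frac1\beta-1-\frac{1+\beta(1-2\beta)}3=(1-\beta)\Big(\frac1\beta-\frac{1+2\beta}3\Big)\ge0.\qquad\square$$

**Proof of Proposition 1.** Define
$$g(x,y)=\max\{-A(x,y),0\},\qquad G(x,y)=\sigma d\,g(x,y)^3,\qquad\beta_x=\sigma(1-\tau)^2d\,\omega_x.$$
Taking $w$ in (8) to be supported on one block gives $(1+\sigma)(1-\tau)d\,\omega_x\le1$. Hence $0<\beta_x\le1$. We verify the hypotheses of Lemma 3 with $\varepsilon=\tau\sigma$ and $\eta=\tau\sigma^2$.

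Fix $x$, write $g_y=g(x,y)$, and put $a=\sum_y\omega_yg_y^3$, so that $\alpha_x=\sigma d\,a$. By (6),
$$\omega_x-a\le\sum_y\omega_yA(x,y)^3\le\frac\tau d.$$
Thus $\alpha_x\ge\sigma d\,\omega_x-\tau\sigma\ge\beta_x-\tau\sigma$, which is (i).

Next take $w_y=\omega_yg_y^2$ in (8), and use the identity
$$(1+\sigma A)(A-\tau)=\sigma(A-\tau)^2+(1+\sigma\tau)(A-\tau).$$
The first term on the right is nonnegative, and on the diagonal it equals $\sigma(1-\tau)^2$. For the second term, (5) gives $\sum_{y,z}w_yw_zA(y,z)\ge a^2$, and (6) gives $\sum_yw_y\le1/d$. Therefore (8) implies
$$\sigma(1-\tau)^2\sum_y\omega_y^2g_y^4+(1+\sigma\tau)\Big(a^2-\frac\tau{d^2}\Big)\le\frac1d\sum_y\omega_yg_y^4.$$
Multiplying by $\sigma^2d^2$ and rearranging, we obtain
$$\sigma^2d\sum_y\omega_yg_y^4(1-\beta_y)\ge(1+\sigma\tau)(\alpha_x^2-\tau\sigma^2).$$
Since $\sigma g_y\le1$ and $\beta_y\le1$, the left-hand side is at most $\sum_y\omega_yG(x,y)(1-\beta_y)$. This proves (ii) when $\alpha_x^2\ge\tau\sigma^2$. Otherwise (ii) holds because its left-hand side is nonnegative.

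Finally, $\sum_x\omega_x/\beta_x=n/\{\sigma(1-\tau)^2d\}$, and Lemma 3 gives the result. $\square$

**Proof of Theorem 3.** Put $D=d^u/u!$. Passing to a subsequence, we may assume that $\sigma$ converges and that all members of the sequence belong to the same case. All estimates below are uniform over the blocks.

*Step 1: moments and the kernel.* The standardized versions of $X$ and $X'$ converge in distribution to a standard normal variable. They have uniformly sub-Gaussian tails, by the inequalities of Hoeffding (1963) for sampling with and without replacement. Hence all their moments converge. The standardized version of $X$ is $\sqrt d\,(X-\mu)/(k-\mu)$, so Lemma 1 gives
$$\sum_y\omega_yA(x,y)^{2u}\le\frac CD,\qquad\sum_y\omega_yA(x,y)^{2u+1}=o(1/D), \tag{12}$$
where $C$ is a constant.

Let $\hat\pi_l$ denote $\pi_l$ expressed in the standardized variable. Its coefficients depend continuously on the moments. They therefore converge to those of the normalized Hermite polynomial, whose leading coefficient is $1/\sqrt{l!}$.

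The standardized value of $k-1$ is $\sqrt{d_1}$, where $d_1=v-2$ for designs and $d_1=(m-1)\sigma$ for arrays, so $d_1\sim d$. The standardized value of $i-1$ is $\sqrt{d_1}\,B$, where
$$B=\frac{i-1-\mu'}{k-1-\mu'}=A+O(1/d).$$
Here we used that $\mu'=\mu+O(1)$ and that $k-\mu$ has order $d$. It follows that
$$\Phi(i-1)=\sum_{l=0}^u\hat\pi_l(\sqrt{d_1})\,\hat\pi_l(\sqrt{d_1}\,B)=D\{A^u+o(1)\},$$
uniformly for $0\le i\le k$. Consequently (7) gives, for every nonnegative vector $w$,
$$\sum_{y,z}w_yw_z\{1+\sigma A(y,z)\}A(y,z)^u\le\frac1D\sum_y\frac{w_y^2}{\omega_y}+o(1)\Big(\sum_yw_y\Big)^2. \tag{13}$$
Put $\beta_x=\sigma D\omega_x$. Taking $w$ to be supported on one block shows that $\beta_x\le1$ for all $x$ once $d$ is large.

*Step 2: the test vector.* Fix $0<\delta<1$. Let $g(x,y)=-A(x,y)$ if $A(x,y)\le-\delta$, and let $g(x,y)=0$ otherwise. Put $G(x,y)=\sigma D\,g(x,y)^{2u+1}$.

Fix $x$, write $g_y=g(x,y)$, and set
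$$a=\sum_y\omega_yg_y^{2u+1},\qquad w_y=\omega_yg_y^{u+1}.$$
Then $\alpha_x=\sigma Da$. By (12), the blocks with $-\delta<A(x,y)<0$ contribute at most $C\delta/D$ in absolute value to the moment of order $2u+1$. Hence $a\ge\omega_x-C\delta/D-o(1/D)$, that is,
$$\alpha_x\ge\beta_x-\sigma C\delta-o(1). \tag{14}$$
By (12) we also have $\sum_yw_y\le\delta^{1-u}C/D$.

We claim that
$$\sum_{y,z}w_yw_z\{1+\sigma A(y,z)\}A(y,z)^u\ \ge\ \sigma\sum_yw_y^2+a^2. \tag{15}$$

Suppose first that $u$ is odd. Then $(1+\sigma A)A^u\ge A^u$, and the difference equals $\sigma$ on the diagonal. So (15) follows from (5) with $l=u$.

Suppose next that $u$ is even, and write $A_+=\max(A,0)$. Since $1+\sigma A\ge0$, we have $(1+\sigma A)A^u\ge A_+^u$, again with difference $\sigma$ on the diagonal. It remains to show that $\sum_{y,z}w_yw_zA_+(y,z)^u\ge a^2$, and we may assume $a>0$.

Choose $y$ and $z$ independently, with probabilities $\omega_yg_y^{2u+1}/a$, and put $R=A(y,z)/(g_yg_z)$. As $u-1$ is odd, (5) with $l=u-1$ gives
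$$\mathrm ER_+^{u-1}\ge\mathrm ER^{u-1}=\frac1{a^2}\sum_{y,z}\omega_yg_y^{u+2}\,\omega_zg_z^{u+2}A(y,z)^{u-1}\ge1.$$
By Jensen's inequality, $\mathrm ER_+^u\ge1$. Since $\mathrm ER_+^u=a^{-2}\sum_{y,z}w_yw_zA_+(y,z)^u$, this proves (15).

*Step 3: averaging.* Combine (13) and (15), and multiply by $\sigma^2D^2$. For fixed $\delta$, we obtain
$$\sigma^2D\sum_y\omega_yg_y^{2u+2}(1-\beta_y)\ge\alpha_x^2-o(1).$$
Since $\sigma g_y\le1$ and $\beta_y\le1$, condition (ii) of Lemma 3 holds with $\eta=o(1)$. By (14), condition (i) holds with $\varepsilon=\sigma C\delta+o(1)$. Therefore
$$\frac n{\sigma D}=\sum_x\frac{\omega_x}{\beta_x}\ge2-8\sigma C\delta-o(1).$$
Letting first $d\to\infty$ and then $\delta\to0$ completes the proof. $\square$
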